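\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\id}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf Second law from the tidal flux on event horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Noether charges known to obey a second law on null hypersurfaces are driven by the shear of the generators. Outside spherical symmetry they therefore grow in flat spacetime, ahead of the infalling matter. We construct an improved Noether charge without this defect, by replacing the affine boost $v\p_v$ with a normal whose inaffinity responds to the Weyl curvature. The resulting entropy is defined on dynamically formed event horizons in any dimension $D\geq4$, with no symmetry, no smoothness assumption and no choice of reference cut. Under the null energy condition it obeys an exact second law. The only sources are the matter flux and the Bel--Robinson flux, and creases and caustics do not contribute. The entropy is conserved if and only if no tidal curvature crosses the horizon. It vanishes until the first curvature arrives, and it converges to a quarter of the final area whenever that area is finite. Near equilibrium it satisfies the local physical process first law. We also prove that no continuous local density built with the affine boost can have these properties.
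\end{abstract}

\tableofcontents

\section{Introduction}

The entropy of a stationary black hole is the Noether charge of its horizon Killing field \cite{Wald93,IyerWald}. In general relativity it is a quarter of the area, and the area theorem \cite{Hawking71,CDGH} provides a second law away from equilibrium. However, the area of an event horizon increases before anything falls through it, even in regions that are exactly flat. One may respond by moving the entropy to quasi-local horizons \cite{AK,APS}, or by defining it through a maximization over interior geometries \cite{EW,NR}. Here we keep the event horizon, and ask whether it carries a Noether charge that increases only when something crosses it.

\vspace{0.3cm}

This question was raised by Rignon-Bret \cite{RB}, who read the balance law
\be
dq_\xi = I_\xi\Theta+T_{\mu\nu}\xi^\mu n^\nu\eps_\cN
\label{master}
\ee
on a null hypersurface $\cN$ with normal $n$ as a second law. Here $\Theta$ is a symplectic potential, $I_\xi\Theta$ its value on the variation generated by $\xi$, and $q_\xi$ the improved Noether charge. Let $v$ be an affine parameter, $\theta$ the expansion of $\p_v$, and $m=D-2$. For $\xi=v\p_v$ he obtained the Dirichlet and York entropies of a cut $C$,
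\be
S^D=\frac14\int_C(1-v\theta)\,dA,\qquad S^Y=\frac14\int_C\Big(1-\frac{v\theta}{m}\Big)dA .
\label{DY}
\ee
The first is the entropy of Hollands, Wald and Zhang \cite{HWZ,VY}. It satisfies the physical process first law between arbitrary cuts, but it decreases on a Minkowski light cone. The second vanishes on that cone and is monotonic on smooth future complete null hypersurfaces. In a spherical collapse it stays zero until matter arrives, and then rises to $A/4$.

\vspace{0.3cm}

Several non-perturbative second laws have been found since. Ciambelli, Freidel and Leigh \cite{CFL} made the boost charge monotonic by using a dynamical clock, the dressing time. Shajiee, Sheikh-Jabbari and Taghiloo \cite{SST} did so with another condition on the generator. The result closest to ours is that of Koivisto \cite{Koivisto}, who studied, for $m=2$,
\be
S^K=\frac14\int_C\Big[1-\frac{v\theta}{m}\Big]_+^m dA .
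\label{SK}
\ee
This entropy is monotonic, agrees with $S^D$ at first order, and equals a quarter of the apparent horizon area in the Vaidya spacetime. It depends on the choice of a reference cut $v=0$.

\vspace{0.3cm}

These results settle the question only for horizons without shear. Each of the fluxes contains the square of the shear, and shear does not signal a gravitational field: in Minkowski space only cones and planes are shear free. For instance, take a generator in four-dimensional flat space that starts at a caustic, with principal expansions $1/v$ and $1/(v+a)$, $a>0$. Its area element is $v(v+a)$, and its contributions to $4S^D$, $4S^Y$ and $4S^K$ are
\be
-v^2,\qquad \frac{av}{2},\qquad \frac{a^2v}{4(v+a)} .
\label{example}
\ee
None is constant. A generic event horizon is also not smooth, since generators enter it through creases and caustics \cite{CDGH,GR}. Our purpose is to answer the question for such horizons.

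\vspace{0.3cm}

In section \ref{sec2} we write the balance law for an arbitrary normal $n$, with inaffinity $k_n$, expansion $\theta_n$ and shear $\sigma_n$. We replace the condition $k_n=1$, which characterizes $v\p_v$, by
\be
(k_n-1)\,\theta_n=|\sigma_n|^2-|\Psi_n|^2 .
\label{clock}
\ee
Here $(\Psi_n)_{AB}=C_{\mu\nu\rho\sigma}e_A^\mu n^\nu e_B^\rho n^\sigma$, with $e_A$ an orthonormal frame of the cut, and $|X|^2=\tr X^2$. In four dimensions $|\Psi_n|^2=2|\Psi_0|^2$ is proportional to the Bel--Robinson flux. At the point where a generator enters the horizon we impose $\theta_n=m$, the value on the Minkowski light cone. These conditions fix $n$, which we call the tidal clock. The entropy is
\be
S(C)=\frac14\int_C\Big(1-\frac{\theta_n}{m}\Big)^m dA .
\label{S}
\ee

\vspace{0.3cm}

In section \ref{sec3} we prove the main result, Theorem \ref{main}. Between any two cuts of the horizon,
\be
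\Delta S=\frac14\int_{\Delta\cH}\Big(1-\frac{\theta_n}{m}\Big)^{m-1}\Big(8\pi T_{\mu\nu}n^\mu n^\nu+|\Psi_n|^2\Big)\eps_\cN\;\geq\;0 .
\label{law}
\ee
The entropy is zero until curvature crosses the horizon, and it tends to a quarter of the final area. The sign in \eqref{law} follows quickly from \eqref{clock}. The substance of the theorem is that this flux, from which the shear has been removed, still accounts for the whole final area, including the part brought in through creases. This follows from a non-perturbative bound on $A/4-S$ by the expansion and shear of the cut (Lemma \ref{barrier}).

We then show that $S$ obeys the local first law, and that it reduces to $S^K$ in spherical collapse. A variant of the clock also retains the usual second order flux of gravitational waves. Finally, we show that a change of clock is necessary, because no continuous local density built with $v\p_v$ can succeed.

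\vspace{0.3cm}

The idea of adapting the clock to the geometry is taken from \cite{CFL}. The power $m$ in \eqref{S}, and the variable $p$ used below, come from \cite{Koivisto}. The Bel--Robinson tensor was used to define a bulk gravitational entropy, in a different way, in \cite{CET}. Our treatment of non-smooth horizons, in Appendix \ref{appA}, adapts methods of \cite{CDGH}. We assume Einstein's equations with any cosmological constant, take $D\geq4$, and set $G=c=\hbar=k_B=1$.

\section{Balance law from Noether charge analysis}
\label{sec2}

\subsection{Improved Noether charge for an arbitrary normal}

In this section $\cN$ is smooth and $n$ is any future directed normal, with $n^\nu\nabla_\nu n^\mu=k_nn^\mu$. The cuts have metric $\gamma_{\mu\nu}$ and area form $\eps_S=i_n\eps_\cN$, so that $d\eps_S=\theta_n\eps_\cN$. The Raychaudhuri equation is
\be
\pounds_n\theta_n=k_n\theta_n-\frac{\theta_n^2}{m}-|\sigma_n|^2-R_{nn},\qquad R_{nn}=8\pi T_{\mu\nu}n^\mu n^\nu .
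\label{ray}
\ee
For variations that fix $n^\mu$ and $n_\mu$ on $\cN$, the Einstein--Hilbert symplectic potential pulls back to \cite{Parattu,ORS}
\be
8\pi\Theta^{EH}=\frac12\sigma_n^{\mu\nu}\delta\gamma_{\mu\nu}\,\eps_\cN-\Big(k_n+\frac{m-1}{m}\theta_n\Big)\delta\eps_\cN+\delta\big[(k_n+\theta_n)\eps_\cN\big].
\ee
We extend $n$ off $\cN$ so that $n^\mu\pounds_ng_{\mu\nu}=0$ on $\cN$. Then $\pounds_ng$ is a variation of this type, and the Komar form of $n$ pulls back to $k_n\eps_S/8\pi$.

A boundary Lagrangian $b$ adds $\delta b$ to the potential and $i_nb$ to the charge \cite{HW}. For a function $f(\theta_n)$ we take $8\pi b=(f-k_n)\eps_\cN$, which gives
\begin{align}
8\pi\Theta&=\frac12\sigma_n^{\mu\nu}\delta\gamma_{\mu\nu}\,\eps_\cN+\Big(f+\frac{\theta_n}{m}-k_n\Big)\delta\eps_\cN+\Big(1+\frac{df}{d\theta_n}\Big)\eps_\cN\,\delta\theta_n ,
\label{Theta}\\
8\pi q_n&=f\,\eps_S .
\end{align}
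Replacing $\delta$ by $\pounds_n$ in \eqref{Theta} and using \eqref{ray}, we find
\be
8\pi I_n\Theta+R_{nn}\eps_\cN=\Big(\theta_nf+\frac{df}{d\theta_n}\pounds_n\theta_n\Big)\eps_\cN=8\pi\,dq_n ,
\label{check}
\ee
which is \eqref{master} for $\xi=n$. This identity holds on each solution separately, so it remains valid when $n$ is chosen as a functional of the metric. The entropy is $2\pi\int_Cq_n$. The charges \eqref{DY} correspond to $k_n=1$, with $f=1-\theta_n$ and $f=1-\theta_n/m$.

\subsection{Choice of clock and of polarization}

Define $\chi$ by $(k_n-1)\theta_n=|\sigma_n|^2-\chi$. Then \eqref{ray} and \eqref{check} give
\be
8\pi\,dq_n=\theta_n\Big[f+\Big(1-\frac{\theta_n}{m}\Big)\frac{df}{d\theta_n}\Big]\eps_\cN-\frac{df}{d\theta_n}\,(R_{nn}+\chi)\,\eps_\cN .
\label{general}
\ee
Two terms can make the charge vary in the absence of curvature. The first is the square bracket. With the normalization $f(0)=1$, it vanishes on $0\leq\theta_n\leq m$ only for
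\be
f=\Big(1-\frac{\theta_n}{m}\Big)^m .
\label{f}
\ee
For this choice the potential \eqref{Theta} vanishes for arbitrary variations around a non-expanding horizon with $k_n=1$. This is the Wald--Zoupas stationarity condition \cite{WZ}, which the York potential does not satisfy.

The second term is $\chi$, which equals $|\sigma_n|^2$ for the affine boost. We want it to be non-negative and to vanish with the curvature. The lowest order polynomial in $\Psi_n$ with these properties is a multiple of $|\Psi_n|^2$. To motivate the coefficient, note that the derivative of $\sigma_n$ along $n$ is $k_n\sigma_n-\Psi_n$ at linear order. In a weak and slowly varying tidal field, with $k_n=1$, we thus have $\Psi_n\simeq\sigma_n$. The choice $\chi=|\Psi_n|^2$ then matches the tidal heating of Hawking and Hartle \cite{HH}, and it is the condition \eqref{clock}.

With these choices \eqref{general} is the local form of \eqref{law}. We must now show that the clock exists on a general horizon, that it keeps $0\leq\theta_n\leq m$, and that it drives $\theta_n$ to zero at equilibrium. The last point is not automatic, since $n$ could diverge as the affine expansion goes to zero.

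\section{Dynamical entropy}
\label{sec3}

\subsection{Geometry of event horizons}
\label{geometry}

Let spacetime be smooth and strongly causal. We assume that
\begin{enumerate}
\item[(H1)] $\cH$ is a closed achronal topological hypersurface, and each of its points lies on a future complete null geodesic contained in $\cH$;
\item[(H2)] the null energy condition holds along these geodesics.
\end{enumerate}
These are the standard hypotheses of the area theorem \cite{CDGH}. The generators are the maximal null geodesics in $\cH$. On each of them an affine parameter $v$ runs from $v_-$ to $+\infty$, and a prime denotes $d/dv$. In a parallel frame the tidal matrix is
\be
\cR_{AB}=R_{AvBv}=\frac{R_{vv}}{m}\delta_{AB}+\Psi_{AB},\qquad \tr\Psi=0 .
\ee

A cut $C$ is the intersection of $\cH$ with a smooth acausal spacelike hypersurface, and $dA$ is its $m$-dimensional Hausdorff measure. A generator meets $C$ at most once, at a parameter $v_C$. We write $C_1\preceq C_2$ if every generator that meets $C_1$ meets $C_2$ at the same point or later. The region $\Delta\cH$ consists of the generator segments that end on $C_2$ and begin on $C_1$, or at $v_-$ if they miss $C_1$.

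Although $\cH$ need not be differentiable, the optical equations hold on almost all generators. The following statement is proved in Appendix \ref{appA}.

\begin{proposition}
\label{structure}
Under (H1) there is a measure $\mu$ on the set of generators and, on almost every generator, a solution of $J''=-\cR J$, depending measurably on the generator, such that:
\begin{enumerate}[(a)]
\item $J$ is invertible for $v>v_-$, and $B=J'J^{-1}$ is symmetric;
\item with $s=|\det J|^{1/m}$, for every cut $C$ and every Borel function $F\geq0$ on $C$,
\be
\int_CF\,N\,dA=\int F\,s^m(v_C)\,d\mu .
\label{area}
\ee
\end{enumerate}
The last integral runs over the generators that meet $C$. The function $N\geq1$ counts the generators through a point, and equals $1$ except at past endpoints.
\end{proposition}

Write $B=\frac{\theta}{m}\id+\sigma$. From $B'=-B^2-\cR$ we get
\begin{align}
\theta'&=-\frac{\theta^2}{m}-|\sigma|^2-R_{vv},\qquad s'=\frac{\theta}{m}s,\qquad s''=-\frac sm\big(|\sigma|^2+R_{vv}\big),
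\label{opt1}\\
(|\sigma|^2)'&=-\frac{4\theta}{m}|\sigma|^2-2\tr\sigma^3-2\tr(\sigma\Psi).
\label{opt2}
\end{align}
Since $s$ is positive and concave on $(v_-,\infty)$, it is non-decreasing. Hence $\theta\geq0$, and $\theta$ is non-increasing. Our last hypothesis says that the horizon forms dynamically:
\begin{enumerate}
\item[(H3)] almost every generator has a past endpoint, and $\theta$ does not vanish identically on it.
\end{enumerate}
The condition on $\theta$ holds as soon as $\cR\neq0$ somewhere on the generator. We explain after Theorem \ref{main} how to treat eternal black holes.

Let $v_*=\sup\{v:\theta(v)>0\}\leq\infty$. If $v_*$ is finite, \eqref{opt1} gives $\sigma=0$ for $v\geq v_*$. Therefore
\be
B=0\quad\text{and}\quad\cR=0\qquad\text{for }v\geq v_* .
\label{after}
\ee

\subsection{The tidal clock}

On $(v_-,v_*)$ write $n=\tau\p_v$. Then $k_n=\tau'$, $\theta_n=\tau\theta$, $\sigma_n=\tau\sigma$ and $\Psi_n=\tau^2\Psi$. We trade $\tau$ for
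\be
p=s-\tau s'=s\Big(1-\frac{\theta_n}{m}\Big).
\ee
By \eqref{opt1}, $p'=(1-\tau')s'+\frac sm\tau(|\sigma|^2+R_{vv})$. For $\tau>0$ the condition \eqref{clock} is therefore equivalent to
\be
p'=\frac sm\big(\tau R_{vv}+\tau^3|\Psi|^2\big),\qquad \tau=\frac{s-p}{s'} .
\label{ode}
\ee
This equation is invariant under affine changes of $v$, and under a common constant rescaling of $s$ and $p$.

\begin{lemma}
\label{existence}
On a generator satisfying (H2) and (H3), equation \eqref{ode} has a unique solution on $(v_-,v_*)$ with $0\leq p\leq s$ and $p\to0$ as $v\to v_-$. It is non-decreasing and has $\tau>0$.
\end{lemma}

\begin{proof}
Call $P(v,p)$ the right hand side of \eqref{ode}. For $0\leq p\leq s$ it is non-negative and non-increasing in $p$, and it vanishes at $p=s$. It is also bounded near $v_-$ by some constant $K$. Indeed, the curvature and $s$ are bounded near the endpoint, and $\tau\leq m/\theta$ with $\theta$ positive and non-increasing.

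For $\alpha\in(v_-,v_*)$ let $p_\alpha$ be the solution with $p_\alpha(\alpha)=0$. At any point where a solution equals $s$ we have $(s-p)'=s'>0$, so a solution cannot reach $s$ from below. Thus $p_\alpha$ exists on $[\alpha,v_*)$, is non-decreasing, and satisfies $0\leq p_\alpha<s$. Solutions do not cross, so $p_\alpha$ is non-decreasing as $\alpha$ decreases to $v_-$. Its limit $p$ solves \eqref{ode} by continuous dependence, and $0\leq p\leq K(v-v_-)$ near $v_-$.

If $p=s$ held at an interior point, $s-p$ would be negative just before it. Hence $\tau>0$. Finally, since $P$ is non-increasing in $p$, the distance between two solutions is non-increasing, which gives uniqueness.
\end{proof}

We complete the definition by $p(v_-)=0$, and by $p=s$, that is $\theta_n=0$, for $v\geq v_*$. The construction depends measurably on the generator. By \eqref{area} the entropy \eqref{S} is
\be
S(C)=\frac14\int p^m(v_C)\,d\mu ,
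\label{Sp}
\ee
where the integrand of \eqref{S} is zero at past endpoints.

\subsection{Approach to equilibrium}

The value of $p$ depends on the history of the generator. Nevertheless, its distance from $s$ is controlled by the present expansion and shear. We state this for a differential inequality, which will be needed in section \ref{second}. The tidal clock is the case $\lambda=1$.

\begin{lemma}
\label{barrier}
Let $\lambda\geq1$, and let $p$ be a $C^1$ function on $[v_1,v_*)$ with $0\leq p\leq s$ and
\be
p'\geq\frac sm\big(\tau R_{vv}+\lambda^{-2}\tau^3|\Psi|^2\big),\qquad\tau=\frac{s-p}{s'} .
\label{super}
\ee
Place the origin of $v$ so that $2v_1\theta(v_1)\geq1$. Then
\be
1-\frac ps\leq\lambda\big(2v\theta+4v^2|\sigma|^2\big)\qquad\text{on }[v_1,v_*).
\label{bound}
\ee
Moreover, if $s$ is bounded then $p/s\to1$ as $v\to v_*$.
\end{lemma}

\begin{proof}
Introduce the non-negative quantities
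\be
x=v\theta,\quad a=v|\sigma|,\quad r=v^2R_{vv},\quad w=v^2|\Psi|,\quad y=\frac\tau v,\quad z=1-\frac ps=\frac{xy}{m},
\ee
and put $h=2x+4a^2$. A dot denotes $v\,d/dv$. We use \eqref{opt1}, \eqref{opt2} and \eqref{super}, with $|\tr\sigma^3|\leq|\sigma|^3$ and $|\tr(\sigma\Psi)|\leq|\sigma||\Psi|$, to obtain
\begin{align}
\dot x&=x-\frac{x^2}{m}-a^2-r,\label{xdot}\\
(a^2)^{\textstyle\cdot}&\geq a^2\Big(2-\frac{4x}{m}-2a\Big)-2aw,\label{adot}\\
\dot z&\leq\frac xm(1-z)-\frac{yr}{m}-\frac{y^3w^2}{m\lambda^2}.\label{zdot}
\end{align}
Consider a point where $z>\lambda h$. Since $z\leq1$, we have $2x+4a^2<1$ there. Since $z>2\lambda x$, we also have $y>2m\lambda$. With $m\geq2$, the first inequality gives $x/m\leq1/4$ and
\be
2-\frac{4x}{m}-2a\geq1+4a^2-2a\geq\frac34 .
\ee
Equations \eqref{xdot}--\eqref{zdot} then yield
\be
\dot h\geq\frac32x+a^2-2r-8aw,\qquad -\dot z\geq-\frac x2+2\lambda r+32\lambda w^2 .
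\ee
The matter terms cancel in the combination
\be
\lambda\dot h-\dot z\geq\lambda\big(x+a^2-8aw+32w^2\big)\geq\lambda(a-4w)^2\geq0 .
\ee
So $\lambda h-z$ is non-decreasing wherever it is negative. It is non-negative at $v_1$, because $h(v_1)\geq1$. It therefore never becomes negative, which proves \eqref{bound}.

Now let $s$ be bounded. Both $p$ and $s$ are monotonic, so $z$ has a limit at $v_*$, and it suffices to show that $\liminf h=0$. If $v_*<\infty$, this follows from \eqref{after}. If $v_*=\infty$, we have
\be
\int_{v_1}^\infty\theta\,dv=m\ln\frac{s(\infty)}{s(v_1)}<\infty,\qquad
\int_{v_1}^\infty v|\sigma|^2dv\leq v_1\theta(v_1)+\int_{v_1}^\infty\theta\,dv .
\ee
The second estimate follows from $|\sigma|^2\leq-\theta'$ and an integration by parts. Hence $\int^\infty h\,dv/v$ is finite, and $\liminf h=0$.
\end{proof}

The required origin always exists, because $\theta(v_1)>0$. It enters only the estimate, and plays no role in the definition of $S$. The lemma also shows that $p$ is continuous at $v_*$ when $v_*$ is finite.

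\subsection{The second law on a general event horizon}

\begin{theorem}
\label{main}
Assume (H1)--(H3). The entropy \eqref{S} satisfies $0\leq S(C)\leq A(C)/4$, and it is determined by the geometry along the generators up to $C$. Moreover:
\begin{enumerate}[(i)]
\item If $C_1\preceq C_2$ and $S(C_1)<\infty$, then $\Delta S=S(C_2)-S(C_1)$ is given by \eqref{law}, whether or not generators enter between the two cuts.
\item In this case $\Delta S=0$ if and only if $\cR=0$ on almost every segment of $\Delta\cH$. Also, $S(C)=0$ if and only if $\cR=0$ up to $C$ on almost every generator that enters before $C$ and meets it.
\item If $\theta=0$ almost everywhere on $C$, then $S(C)=A(C)/4$.
\item Let $C_t$ be an increasing family of cuts which every generator eventually meets, with $v_{C_t}\to\infty$. If $A(C_t)$ is bounded, then it has a limit $A_\infty$, and $S(C_t)\to A_\infty/4$.
\end{enumerate}
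\end{theorem}

\begin{proof}
The bounds follow from $0\leq p\leq s$, and \eqref{ode} is solved from the past.

By Lemmas \ref{existence} and \ref{barrier}, $p$ is continuous and non-decreasing on $[v_-,\infty)$, and it is $C^1$ away from $v_-$ and $v_*$. On $(v_-,v_*)$ equation \eqref{ode} gives
\be
(p^m)'=\Big(1-\frac{\theta_n}{m}\Big)^{m-1}\big(R_{nn}+|\Psi_n|^2\big)\frac{s^m}{\tau} .
\label{pm}
\ee
For $v>v_*$ both $p'$ and the curvature flux vanish, by \eqref{after}. The measure associated with $n$ is $\eps_\cN=\tau^{-1}s^m\,dv\,d\mu$. We integrate \eqref{pm} along each segment of $\Delta\cH$ and then over $\mu$, which is allowed because the integrand is non-negative. A generator that enters between the cuts leaves no boundary term, since $p(v_-)=0$. This proves (i).

On $(v_-,v_*)$ we have $\tau>0$ and $R_{vv}\geq0$. So $p'=0$ there if and only if $R_{vv}=0$ and $\Psi=0$. Together with \eqref{after}, this shows that $p$ is constant on a segment exactly when $\cR$ vanishes on it. Since $p(v_-)=0$, both parts of (ii) follow from \eqref{Sp}.

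A point with $\theta=0$ has $v\geq v_*$, hence $p=s$. This is (iii).

For (iv), formula \eqref{area} and the monotonicity of $s$ give
\be
\int_{v_{C_t}>v_-}s^m(v_{C_t})\,d\mu\;\leq\;A(C_t)\;\leq\;\int s^m(\infty)\,d\mu .
\ee
By monotone convergence the left hand side tends to the right hand side, which is therefore $A_\infty$. As it is finite, $s$ is bounded on almost every generator, and Lemma \ref{barrier} gives $p(\infty)=s(\infty)$. Monotone convergence in \eqref{Sp} concludes the proof.
\end{proof}

The cuts by a foliation of spacelike Cauchy surfaces form a family as in (iv). No convergence to a stationary metric is assumed. Integrating \eqref{pm} over whole generators gives the sum rule
\be
A_\infty=\int_\cH\Big(1-\frac{\theta_n}{m}\Big)^{m-1}\big(8\pi T_{\mu\nu}n^\mu n^\nu+|\Psi_n|^2\big)\eps_\cN ,
\ee
valid for any sequence of collapses and mergers with finite final area.

\vspace{0.3cm}

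The proof works generator by generator. The second law thus also holds for the charges of $Wn$, where $W\geq0$ is constant along the generators. These are the analogues of the Weyl supertranslations of \cite{RB}.

One can also start the clock on a given initial cut, with any value $0\leq p\leq s$, and put $p=s$ on the generators that have $\theta=0$ there. Then (H3) is needed only for generators that enter later. Statements (i), (iii), (iv) and the first part of (ii) hold to the future of that cut, with the same proof. This covers smooth future complete null hypersurfaces with a boundary. It also covers eternal black holes, for which we take $n=0$, that is $p=s$, on the bifurcation surface.

\subsection{Perturbations of Killing horizons}

\subsubsection{The local first law}

We now compare the tidal clock with the affine boost.

\begin{proposition}
\label{compare}
Let $v$ be any affine parameter, let $v_1\geq0$, and let $\eta$ be the value of $|\theta_n-v\theta|$ at $v_1$. Then, for $v\geq v_1$,
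\be
|\theta_n-v\theta|\leq\eta+\int_{v_1}^v\big(\bar v|\sigma|^2+\bar v^3|\Psi|^2\big)d\bar v .
\label{comp}
\ee
\end{proposition}

\begin{proof}
The left hand side vanishes for $v\geq v_*$. For $v<v_*$ put
\be
E=(s-vs')-p=(\tau-v)s'=\frac sm(\theta_n-v\theta).
\ee
From \eqref{opt1} and \eqref{ode},
\be
E'=\frac sm\big[v|\sigma|^2+(v-\tau)R_{vv}-\tau^3|\Psi|^2\big].
\label{Eprime}
\ee
Where $E>0$ we have $\tau>v$, so $E'\leq\frac smv|\sigma|^2$. Where $E<0$ we have $0\leq\tau<v$, so $E'\geq-\frac smv^3|\Psi|^2$. We integrate the resulting bound on $|E|'$, multiply by $m/s(v)$, and use that $s$ is non-decreasing.
\end{proof}

Consider a portion of the horizon, starting at $v_1$ and of area at most $A$, which is a perturbation of a Killing horizon with Killing field $\xi=\kappa v\p_v$. By this we mean that no generator enters it and that, for some $\varepsilon\leq1$, on each generator
\be
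v\theta\leq\varepsilon,\qquad v|\sigma|\leq\varepsilon,\qquad\int\theta\,dv\leq\varepsilon,\qquad\int\big(v|\sigma|^2+v^3|\Psi|^2\big)dv\leq\varepsilon^2 .
\label{small}
\ee
Let $\eta$ now denote the supremum over generators. Taylor's formula gives $0\leq(1-\theta_n/m)^m-(1-\theta_n)\leq\theta_n^2/2$. With \eqref{comp}, it follows that $S=S^D+A\,O(\varepsilon^2+\eta)$ on every cut. On the other hand, \eqref{opt1} gives
\be
\big[s^m(1-v\theta)\big]'=s^mv\Big(R_{vv}+|\sigma|^2-\frac{m-1}{m}\theta^2\Big),
\ee
and the last two terms integrate to $A\,O(\varepsilon^2)$. Hence, between arbitrary cuts,
\be
\frac{\kappa}{2\pi}\Delta S=\int_{\Delta\cH}T_{\mu\nu}\xi^\mu(\p_v)^\nu\,dv\,dA+\kappa A\,O(\varepsilon^2+\eta),
\label{first}
\ee
with constants that depend only on $D$. At first order the integral is $\Delta M-\Omega_H\Delta J-\Phi_H\Delta Q$ \cite{GaoWald,RB}. So \eqref{first} is the local physical process first law.

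\vspace{0.3cm}

It remains to estimate $\eta$. For an eternal black hole we take $v_1=0$ at the bifurcation surface, and $\eta=0$. For a black hole formed by collapse, take $v_1$ late enough that the origin required by Lemma \ref{barrier} can be placed at $v\geq-v_1$. Then \eqref{bound} gives $\eta\leq m(4v_1\theta+16v_1^2|\sigma|^2)$ on each generator, however violent the collapse was. If no matter arrives between $v_1$ and $v_2$, then \eqref{opt1} and \eqref{small} give
\be
v_1\theta(v_1)\leq v_1\theta(v_2)+\int_{v_1}^{v_2}v\Big(\frac{\theta^2}{m}+|\sigma|^2\Big)dv\leq\varepsilon\frac{v_1}{v_2}+2\varepsilon^2 .
\ee
Thus $\eta=O(\varepsilon e^{-\kappa\Delta t}+\varepsilon^2)$, where $\Delta t$ is the Killing time between $v_1$ and $v_2$. The first term is of the same size as the change in the integral in \eqref{first} when the origin of $v$ is shifted by $v_1$.

\subsubsection{Second order}
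\label{second}

At second order in vacuum, $S^D$ and $S^K$ grow with the flux $v|\sigma|^2$, which measures the energy of gravitational waves \cite{HH,RB,HWZ}. Our entropy has the same total change between equilibrium states, by Theorem \ref{main}(iii), but it distributes this change differently in time. Some difference is unavoidable, since $\sigma$ can be non-zero where $\cR=0$. The next result shows that the difference can be removed when this does not happen.

\begin{proposition}
Let $\tilde S$ be defined as $S$, with $|\Psi_n|^2$ replaced in \eqref{clock} and \eqref{law} by
\be
\chi=\min\big(|\sigma_n|^2,|\Psi_n|\big)+\theta_n|\Psi_n|^2 .
\ee
Then Theorem \ref{main} holds for $\tilde S$. Consider also a smooth family of horizons on a compact region $0\leq v_1\leq v\leq v_2$, with $\eta=0$ and
\be
\theta=O(\varepsilon),\qquad\sigma=\varepsilon\sigma^{(1)}+O(\varepsilon^2),\qquad\Psi=\varepsilon\Psi^{(1)}+O(\varepsilon^2).
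\ee
Then $\tilde S=S^K+O(\varepsilon^2)$. If $\Psi^{(1)}\neq0$ at almost every point where $\sigma^{(1)}\neq0$, then $\tilde S=S^K+o(\varepsilon^2)$.
\end{proposition}

\begin{proof}
With $\zeta=\min(|\sigma|^2,|\Psi|)$, equation \eqref{ode} becomes
\be
p'=\frac sm\big[\tau(R_{vv}+\zeta)+\tau^4\theta|\Psi|^2\big].
\ee
Since $\zeta\leq|\Psi|$ and $\tau\theta\leq m$, the right hand side has all the properties used in Lemma \ref{existence}. On $(v_-,v_*)$ it vanishes exactly where $\cR$ does. If $s$ is bounded, $\theta_n$ has a limit at $v_*$. Were this limit positive, \eqref{super} would hold near $v_*$ for some $\lambda$, and Lemma \ref{barrier} would force the limit to be zero. Hence $p/s\to1$, and the proof of Theorem \ref{main} applies.

The bracket in \eqref{Eprime} is now $v(|\sigma|^2-\zeta)+(v-\tau)(R_{vv}+\zeta)-\tau^4\theta|\Psi|^2$. The argument of Proposition \ref{compare} gives
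\be
|\theta_n-v\theta|\leq\int_{v_1}^v\Big(\bar v\big[|\sigma|^2-|\Psi|\big]_++\bar v^4\theta|\Psi|^2\Big)d\bar v .
\ee
The second term is $O(\varepsilon^3)$. The function $\varepsilon^{-2}[|\sigma|^2-|\Psi|]_+$ is bounded, and it tends to zero wherever $\Psi^{(1)}\neq0$ or $\sigma^{(1)}=0$. Dominated convergence gives the result.
\end{proof}

In vacuum $\theta=O(\varepsilon^2)$, so $S^K=S^D+O(\varepsilon^4)$. Under the stated condition, $\tilde S$ therefore reproduces the second order balance law of \cite{RB,HWZ}.

\subsection{Spherical and non-spherical collapse}

In a spherical collapse the horizon is a light cone, with $\sigma=\Psi=0$. Put $v=0$ at its tip. Then $p=s-vs'$ solves \eqref{ode} and vanishes at the tip, so $n=v\p_v$ by uniqueness. This is the normal used in \cite{RB}, and $S=S^K$. In particular, for the four-dimensional Vaidya collapse $S$ is a quarter of the area of the apparent horizon, by the computation in \cite{Koivisto}.

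Without symmetry, the clock reads $\tau=m/\theta$ as long as the generator has met no tidal curvature. For the generator of \eqref{example} this is $\tau=2v(v+a)/(2v+a)$, and the entropy is zero. On almost every generator of a horizon with finite final area, $\theta_n$ starts at $D-2$ and tends to $0$. The order parameter proposed in \cite{RB} for spherical collapse thus extends to arbitrary collapses and mergers.

The result of \cite{RB} on the York entropy extends as well. Evaluated with the tidal clock, that charge is $\frac14\int s^{m-1}p\,d\mu$. It is monotonic because $s$ and $p$ are, it vanishes when $S$ does, and it lies between $S$ and $A/4$. Hence it rises from $0$ to $A_\infty/4$.

\subsection{An obstruction for the affine boost}

We finally show that the clock had to be changed. By a local density for the affine boost we mean a scalar $F$ on $\cN$, determined covariantly by the metric, the hypersurface and the field $v\p_v$ in an arbitrarily small neighborhood of each point. The area, $S^D$, $S^Y$ and $S^K$ all have the form $\frac14\int F\,dA$, with $F=1$ on non-expanding hypersurfaces.

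We test $F$ on the plane waves
\be
g=-2\,du\,dv-\cR_{AB}(v)x^Ax^B\,dv^2+dx^Adx^A ,
\ee
which solve the vacuum equations when $\tr\cR=0$. The hypersurface $u=\frac12B_{AB}(v)x^Ax^B$ is null when $B'=-B^2-\cR$. On it $v$ is affine and $B$ is the matrix of section \ref{geometry}. Consider a point of the generator $x^A=0$ near which $\cR=0$. Up to a boost, the geometry around it is determined by the matrix $vB$. So $F=F_0(vB)$ at such points.

\begin{proposition}
\label{nogo}
Suppose that $F_0$ is continuous. Suppose also that, on each of these vacuum hypersurfaces that is regular for all $v\geq0$, the quantity $Fs^m$ is non-decreasing along the generators for $v>0$, and constant where spacetime is flat. Then $F=0$ on the null plane. In particular, $F$ cannot equal $1$ on all non-expanding hypersurfaces.
\end{proposition}

\begin{proof}
Let $K$ be a symmetric tracefree matrix. A smooth vacuum pulse of width $\delta$, with $\cR$ a non-negative multiple of $-K$ and $\int\cR\,dv=-K$, changes $B$ into $B+K$ at fixed $v$ and $s$ in the limit $\delta\to0$. We call this a kick. Any history that ends with $\theta>0$ can be continued to all $v$, by a last kick that makes $B$ positive definite, followed by flat space. So the hypotheses apply to it.

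A kick followed at once by the opposite kick restores $(v,s,B)$ in the limit. By continuity, the total change of $Fs^m$ tends to zero. Both changes are non-negative, so each tends to zero. By locality the first change does not depend on what follows it. Hence, in the limit, $Fs^m$ is constant along any finite sequence of kicks and flat intervals with $\theta>0$.

Fix $0<\beta<1$, and start in flat space with $s=1+\beta(v-1)$ and $B=(\beta/s)\id$. At $v=1$ we have $vB=\beta\id$ and $s=1$. At $v=2$ we have $v\theta=2m\beta/(1+\beta)>m\beta$. Apply there a kick that gives $B$ a negative eigenvalue. Flat evolution would then send $\theta$ to $-\infty$ in finite time. Stop it when $v\theta$ first returns to $m\beta$, and remove the shear by a second kick.

We are back at $vB=\beta\id$, but with $s>1$, since $\theta$ has remained positive. Therefore $F_0(\beta\id)=s^mF_0(\beta\id)$, and $F_0(\beta\id)=0$. Letting $\beta\to0$ gives $F_0(0)=0$.
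\end{proof}

\section{Outlook}

We have shown that a general event horizon carries a Noether charge which starts from zero, increases exactly when tidal curvature crosses the horizon, and ends at the Bekenstein--Hawking value. The location of the horizon still depends on the future. Once the horizon is given, however, the entropy of a cut depends only on its past. The price is a memory of the earlier evolution, stored in one number per generator. Proposition \ref{nogo} shows that an affine parameter is not enough for this purpose.

\vspace{0.3cm}

We do not claim that the entropy is unique. The function \eqref{f} is forced by \eqref{general}, but section \ref{second} shows that there is freedom in $\chi$. The Bel--Robinson flux weights high frequencies more than the energy flux does, so a sharp pulse can bring $S$ close to $A/4$ while carrying little energy. Also, $\Psi$ includes the tidal field of a stationary source whenever the generators are not principal null directions. It would be interesting to find a principle that selects $\chi$. One possibility is to ask that the charge be a Hamiltonian generator on a phase space that includes the clock, which we have not attempted. Finally, all our estimates use the null energy condition, and their extension to quantum matter is open.

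\appendix

\section{Generators of a non-smooth horizon}
\label{appA}

Here we prove Proposition \ref{structure}. The use of supporting light cones and of a Whitney type extension follows \cite{CDGH}. We need Rademacher's theorem, the Lebesgue density theorem and the area formula for Lipschitz maps \cite{Federer}. We also need Whitney's theorem in the following form \cite{Stein}. Let $\phi$ and $\alpha$ be defined on a compact subset of Euclidean space, with $\alpha$ Lipschitz and
\be
|\phi(\bar y)-\phi(y)-\alpha(y)\cdot(\bar y-y)|\leq K|\bar y-y|^2 .
\label{whitney}
\ee
Then $\phi$ extends to a $C^{1,1}$ function whose gradient on that set is $\alpha$.

Two distinct generators can meet only at a past endpoint of both. Otherwise $\cH$ would contain a broken null geodesic, contrary to achronality. This gives the statement on $N$.

\subsection{Lipschitz regularity of the generators}

Normalize the future tangent $\ell$ of the generators with an auxiliary Riemannian metric. Let $\cH_\delta$ be the set of points $o\in\cH$ whose generator extends to the past at least up to $\exp_o(-\delta\ell)$. Take a small chart $(t,y)$, relatively compact in a convex normal neighborhood, with $\p_t$ timelike and with acausal spacelike slices of constant $t$. In it, $\cH$ is a graph $t=\phi(y)$. For small $\delta$, the set $\cH_\delta$ is closed in the chart, because $\cH$ is closed.

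For $o=(\phi(y),y)\in\cH_\delta$, achronality places this graph below the future light cone of $\exp_o(-\delta\ell)$ and above the past light cone of $\exp_o(\delta\ell)$. Near $o$ these cones are smooth graphs, with second derivatives bounded uniformly in $o$. They are tangent at $o$, with normal $\ell_\mu dx^\mu\propto-dt+\alpha(y)\cdot dy$. Hence \eqref{whitney} holds for all $\bar y$ within a fixed distance of $y$.

Let $y_1$ and $y_2$ be two nearby such points, at distance $\rho$, and let $|\bar y-y_1|=\rho$. Combining \eqref{whitney} for the pairs $(y_1,\bar y)$, $(y_2,\bar y)$ and $(y_2,y_1)$ gives
\be
|(\alpha(y_1)-\alpha(y_2))\cdot(\bar y-y_1)|\leq6K\rho^2 .
\ee
The direction of $\bar y-y_1$ is arbitrary, so $\alpha$ is Lipschitz. Thus $\ell$ is locally Lipschitz on $\cH_\delta$. By Whitney's theorem, $\cH_\delta$ lies locally in a $C^{1,1}$ hypersurface whose normal at the points of $\cH_\delta$ is $\ell$.

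\subsection{Measure and Jacobi fields}

We intersect these hypersurfaces with the slices of rational $t$, for countably many charts and values of $\delta$. The intersections are transverse along $\cH_\delta$. We obtain countably many $C^{1,1}$ spacelike $m$-surfaces $L_j$, and compact sets $E_j\subset L_j\cap\cH_{\delta_j}$ on which $\ell$ agrees with a Lipschitz null normal of $L_j$. Every generator meets some $E_j$, and meets each at most once. Remove from $E_j$ the points whose generator meets an earlier set. The set of generators is then the disjoint union of the resulting Borel sets, still called $E_j$. We let $\mu$ be their area measure, and we put $v=0$ on them.

From now on $y$ denotes a point of $L_j$. The map $X(y,v)=\exp_y(v\ell(y))$ is locally Lipschitz. At almost every $y$ the null normal is differentiable, and then $X$ is differentiable for all $v$. The derivatives $\p_yX$ are Jacobi fields orthogonal to the generator. Their components in a parallel frame, modulo $\p_vX$, define $J$. We have $J(0)=\id$, and $J'(0)$ is the null second fundamental form of $L_j$, which is symmetric almost everywhere. Conservation of the Wronskian then makes $J'J^{-1}$ symmetric wherever $J$ is invertible.

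To prove invertibility, let $E_j^b=\{y\in E_j:v_-(y)<b\}$ for rational $b$. Discard the null set of points that belong to some $E_j^b$ without being a density point of it. Take a remaining point $y$, a value $v>v_-(y)$, and a rational $b$ with $v_-(y)<b<v$. For $\bar y\in E_j^b$ near $y$ and $\bar v$ near $v$, the points $X(\bar y,\bar v)$ lie in a common $\cH_\delta$. There the direction of the generator is a Lipschitz function of the point. We recover $\bar y$ by following the geodesic to the slice containing $L_j$, which is a smooth operation. Therefore
\be
|\bar y-y|\leq K'\,|X(\bar y,\bar v)-X(y,v)| .
\ee
Since $y$ is a density point, $\bar y$ can approach it along any limiting direction $e\in T_yL_j$, while $\bar v$ is free. It follows that $|e|\leq K'|\p_yX\cdot e+c\,\p_vX|$ for all $e$ and all real $c$. So $J(v)$ is invertible, which proves (a).

\subsection{Area of the cuts}

Let $C=\Sigma\cap\cH$. Null geodesics cross the spacelike hypersurface $\Sigma$ transversally. The crossing parameter $v_C(y)$ is thus locally Lipschitz on the open subset of $L_j$ where it is defined, and so is the map $y\mapsto X(y,v_C(y))$. The differential of this map differs from $\p_yX$ by multiples of the null vector $\p_vX$, which is orthogonal to $\p_yX$. Its Gram matrix is therefore $J^TJ$, and its Jacobian is $s^m(v_C)$. We apply the area formula on $\{y\in E_j:v_C\geq v_-\}$ and sum over $j$. This gives \eqref{area}, and proves (b).

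Finally, the entropy does not depend on the choices made above. Formula \eqref{area}, applied to the countably many slices of rational $t$, determines the null sets of $\mu$. It also determines the ratios $s(v)/s(\bar v)$ on a dense set of parameters on almost every generator, and hence $\theta$. By \eqref{ode}, the ratio $p/s$ depends only on $\theta$ and on the curvature.

\end{document}
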